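\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib,eqsecnum]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\hL}{\hat{\mathbf{L}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\proofof}{\noindent\emph{Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{The dynamics of precessing compact binaries to all post-Newtonian orders:\\ integrability and bounds on chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

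\begin{abstract}
We study the conservative post-Newtonian (PN) dynamics of two spinning compact objects of total mass $M$ on a bound orbit with semimajor axis $a$. Numerical surveys have found no significant chaos at large $a$, and a complete set of commuting integrals is known through 2.5PN order. We prove that integrability does not fail at any finite PN order. For mass ratios bounded away from zero, eccentricities bounded away from one, and arbitrary spins and spin-induced quadrupoles, the Hamiltonian agrees with a Liouville integrable one up to a relative error $\exp[-c(a/M)^{1/4}]$. We then compare the Lyapunov exponent $\lambda$ with the inspiral time $t_{\rm insp}$. Every orbit satisfies $\lambda t_{\rm insp}\le C[M/a+(a/M)\exp(-c\,\delta\sqrt{a/M})]$, where $\delta$ is the fractional mass difference. The second term cannot be dropped, because of the up-down instability of nearly equal masses. For all masses, and spins bounded away from zero, the fraction of initial conditions with $\lambda t_{\rm insp}>1$ is at most $\exp[-c(a/M)^{1/8}]$. The results hold for sufficiently large $a/M$; we do not evaluate the constants.
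\end{abstract}

\maketitle

\section{INTRODUCTION}

Gravitational waves from compact binaries are found by comparing detector data with families of templates. This is practical only if the waveform depends mildly on the initial conditions. The discovery of chaotic solutions of the post-Newtonian (PN) equations for spinning bodies~\cite{Levin} therefore started a debate on whether chaos can act before the binary merges~\cite{SR,CL}.

Hartl and Buonanno~\cite{HB} addressed this question with the Hamiltonian that includes spin-orbit, spin-spin and quadrupole-monopole couplings. They called an orbit chaotic when its Lyapunov exponent $\lambda$ and inspiral time $t_{\rm insp}$ satisfy $\lambda t_{\rm insp}>1$. Sampling 500 spin orientations for each of a number of masses and orbits, they found chaos only at separations too small for the PN approximation to be trusted. A finite sample cannot exclude thin chaotic layers or special mass ratios, and it says nothing about terms of higher order.

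Analytic work has advanced one order at a time. The 1.5PN dynamics is exactly integrable~\cite{Damour}. Tanay, Stein and G\'alvez Ghersi~\cite{TSG} constructed five integrals for black holes that commute through 2PN order. The orbit-averaged 2PN equations are integrable~\cite{Racine,Correia}, also for neutron stars~\cite{Colin}. The strongest result so far is due to Podr\'apsk\'y and Witzany~\cite{PW}, who separate the Hamilton-Jacobi equation through 2.5PN order for arbitrary quadrupoles. They leave open whether integrability fails at a higher order, perhaps already at 3PN. None of these works bounds the Lyapunov exponents of the unaveraged equations.

Here we treat all orders at once. Let $\ep=(M/a)^{1/2}$ be the PN parameter and $\delta=(m_1-m_2)/M$. We prove the following for small $\ep$.
\begin{itemize}
\item The dynamics is integrable up to an error $\exp(-c\ep^{-1/2})$, which is smaller than every PN term (Theorem~\ref{th:int}). This answers the question of Ref.~\cite{PW}.
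\item Every orbit has $\lambda t_{\rm insp}\le C\ep^2$ once $\delta\ge C\ep\log(1/\ep)$ (Theorem~\ref{th:lyap}). This condition on $\delta$ is sharp up to the logarithm (Proposition~\ref{pr:ud}).
\item With no condition on $\delta$, the chaotic fraction of phase space is at most $\exp(-c\ep^{-1/4})$ (Theorem~\ref{th:frac}).
\end{itemize}
The mechanism is simple. After averaging over the orbit, two frequencies remain, those of the periastron relative to each spin. At leading order their ratio depends only on the masses. Two nonzero frequencies admit at most one independent resonance, and one resonance does not spoil the integrability of a normal form.

The last observation is classical~\cite{Gustavson}, as are exponentially accurate averaging~\cite{Neishtadt,Poschel} and the approximation of frequencies by periodic ones~\cite{Lochak}. The actions we use come from Deprit's reduction~\cite{Deprit} and were applied to this problem in Ref.~\cite{PW}. The instability behind Proposition~\ref{pr:ud} was found by Gerosa \emph{et al.}~\cite{Gerosa}.

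Section~\ref{sec:eom} gives the Hamiltonian, Sec.~\ref{sec:nf} its normal forms, and Sec.~\ref{sec:chaos} the bounds on chaos. Three technical lemmas are proved in the Appendix. We use geometric units and omit radiation reaction. The letters $C$ and $c$ denote positive constants that may change from line to line, and ``commute'' refers to the Poisson bracket.

\section{The post-Newtonian equations of motion}
\label{sec:eom}

\subsection{The Hamiltonian}

Let $m_1\ge m_2$, $M=m_1+m_2$, $\nu_i=m_i/M$, $\eta=\nu_1\nu_2$, $\mu=\eta M$ and $q=m_2/m_1$. We write $\bar\imath$ for the companion of body $i$, and we fix $q_0>0$ and take $q_0\le q\le1$. We rescale the relative position, momentum, spins, energy and time by
\begin{equation}
\mathbf X=M\ep^{-2}\bx,\quad \mathbf P=\mu\ep\,\bp,\quad \mathbf S_i=\mu M\ep^{-1}\bs_i,\quad H=\mu\ep^2h,\quad t=M\ep^{-3}\tau .
\end{equation}
Then $df/d\tau=\{f,h\}$, with $\{x^j,p^k\}=\delta^{jk}$ and $\{s_i^j,s_i^k\}=\epsilon^{jkl}s_i^l$. In terms of the dimensionless spins $0<\chi_i\le1$,
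\begin{equation}
|\bs_1|=\ep\chi_1/q,\qquad |\bs_2|=\ep\chi_2q .
\end{equation}

With $r=|\bx|$, $\bn=\bx/r$ and $\bL=\bx\times\bp$, the center-of-mass Hamiltonian in ADM coordinates is~\cite{HB,Damour,SJ}
\begin{align}
h&=h_{\rm N}+\ep^2(h_{\rm 1PN}+h_{\rm SO}+h_{\rm SS})+\ep^4g,\qquad h_{\rm N}=\frac{\bp^2}{2}-\frac1r, \label{eq:h}\\
h_{\rm 1PN}&=\frac{3\eta-1}{8}(\bp^2)^2-\frac{(3+\eta)\bp^2+\eta(\bn\cdot\bp)^2}{2r}+\frac1{2r^2},\\
h_{\rm SO}&=\frac{\bL\cdot(\sigma_1\bs_1+\sigma_2\bs_2)}{r^3},\qquad \sigma_i=\frac{3\nu_{\bar\imath}+\eta}{2},\\
h_{\rm SS}&=\frac{3(\bn\cdot\bs_0)^2-\bs_0^2}{2r^3}+\sum_i(\kappa_i-1)\nu_{\bar\imath}^2\,\frac{3(\bn\cdot\bs_i)^2-\bs_i^2}{2r^3}.
\end{align}
Here $\bs_0=\nu_2\bs_1+\nu_1\bs_2$, and the quadrupole constants $\kappa_i$ equal 1 for black holes.

The function $g(\bx,\bp,\bs_1,\bs_2;\ep)$ contains all remaining terms, and we need only two of its properties.
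\begin{enumerate}
\item It is \emph{symmetric}, by which we mean invariant under rotations and under parity, $(\bx,\bp,\bs_i)\mapsto(-\bx,-\bp,\bs_i)$.
\item It is real on real points, and it is holomorphic and uniformly bounded on a fixed complex neighborhood of the set $\cK$ defined below.
\end{enumerate}
These hold for the 2PN and 3PN Hamiltonians of Ref.~\cite{HB}, and for every finite PN truncation that is local in time, with any higher spin and tidal couplings. Tail terms are covered when they are represented by a local analytic Hamiltonian.

\subsection{Conserved quantities and actions}

The energy, the spin magnitudes and $\bJ=\bL+\bs_1+\bs_2$ are exactly conserved. Put $\bK=\bL+\bs_1$, and consider
\begin{equation}
\Lambda=(-2h_{\rm N})^{-1/2},\qquad L=|\bL|,\qquad K=|\bK|,\qquad J=|\bJ| .
\end{equation}
These commute with one another and with $\bJ$, and each generates a $2\pi$-periodic flow. The flow of $\Lambda$ advances the mean anomaly on the Kepler ellipse. The flow of $L$ rotates $(\bx,\bp)$ about $\bL$, that of $K$ rotates $(\bx,\bp,\bs_1)$ about $\bK$, and that of $J$ rotates all vectors about $\bJ$. Together they define an action of a four-torus $\mathbb T$. Parity belongs to $\mathbb T$, since it is the time-$\pi$ flow of $L$. We also use
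\begin{equation}
A_1=K-L,\qquad A_2=J-K,\qquad A_i=\hL\cdot\bs_i+O(|s|^2),
\end{equation}
where $\hL=\bL/L$ and $s=(\bs_1,\bs_2)$. At fixed spin magnitudes, $\Lambda,J,J_z,A_1,A_2$ are independent on an open dense set. We never introduce the conjugate angles, so circular orbits and aligned spins need no separate treatment.

It is convenient to replace $h$ by
\begin{equation}
\cH=(-2h)^{-1/2}.
\end{equation}
The two flows differ only by the factor $\cH^{-3}$ in the time, which is constant on each orbit. We define the semimajor axis by $a=-\mu M/(2H)=M\cH^2/\ep^2$.

Fix $0<J_0\le1/2$ and let
\begin{equation}
\cK=\{\tfrac12\le\Lambda\le3,\ L\ge J_0/2,\ |\bs_i|\le J_0/8\}.
\end{equation}
This compact set is invariant under $\mathbb T$. Our results concern
\begin{equation}
\cU=\{\text{points of $\cK$ with the given $|\bs_i|$},\ 1\le\cH\le2,\ J\ge J_0\}.
\end{equation}
Since $\cH=\Lambda+O(\ep^2)$ and $J=L+O(\ep)$, the set $\cU$ stays away from the boundary of $\cK$ and is invariant under the exact flow. It contains every binary with $a=M/\ep^2$ and eccentricity at most $e_{\max}$, provided $J_0^2<1-e_{\max}^2$.

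From now on $\ep$ is sufficiently small. The threshold and the constants depend on $q_0$, $J_0$, $\kappa_i$ and the assumed bounds on $g$. Unless we say otherwise, they do not depend on the masses, spins or orbit.

\section{Normal forms for post-Newtonian orbits}
\label{sec:nf}

\subsection{Averaging over a periodic flow}

We use two families of $\mathbb T$-invariant complex domains, constructed in the Appendix. The domain $D_\rho$ is a neighborhood of $\cK$ of width comparable to $\rho$. The domain $D'_\rho$ is a similar neighborhood of $\cK\cap\{|\bs_i|\le\ep/q_0\}$ in the \emph{scaled coordinates} $(\bx,\bp,\bs_i/\ep)$. The Poisson tensor is bounded by $Cb$, where $b=1$ on $D_\rho$ and $b=1/\ep$ on $D'_\rho$. The width $\rho$ is independent of $\ep$, and we decrease it finitely many times without comment. Bounds on holomorphic functions then hold for their derivatives too, by Cauchy's estimate.

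\begin{lemma}\label{lem:av}
Let $I$ be an integer combination of $\Lambda,L,K,J$, and let $\langle\cdot\rangle$ be the average over its flow. Let $f$ be holomorphic on $D_\rho$ or $D'_\rho$ and real on real points, with $|f|\le\alpha$. If $\theta=b\alpha$ is below a constant $\theta_0$, there is a real canonical transformation $\Phi$, within $C\theta$ of the identity, such that on the domain of width $\rho/2$
\begin{equation}
(I+f)\circ\Phi=I+Z+R,\qquad \{Z,I\}=0,\qquad |Z-\langle f\rangle|\le C\theta\alpha,\qquad |R|\le\alpha e^{-c/\theta}.
\end{equation}
The constants do not depend on $I$. If $f$ is symmetric, so are $Z$ and $R$. If $f$ commutes with $\Lambda$, $L$ or $\bJ$, so do $Z$ and $R$, and $\Phi$ preserves that quantity.
\end{lemma}

\subsection{Averaging over the orbit}

We have $\cH=\Lambda+\ep^2\Lambda^3(h_{\rm 1PN}+h_{\rm SO}+h_{\rm SS})+O(\ep^4)$ on $D_\rho$. Apply Lemma~\ref{lem:av} with $I=\Lambda$ and $\theta=C\ep^2$. The Kepler averages that we need are
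\begin{equation}
\langle r^{-1}\rangle=\frac1{\Lambda^2},\qquad \langle r^{-2}\rangle=\frac1{\Lambda^3L},\qquad \left\langle\frac{n^jn^k}{r^3}\right\rangle=\frac{\delta^{jk}-\hat L^j\hat L^k}{2\Lambda^3L^3}.
\end{equation}
Using $\bp^2=2h_{\rm N}+2/r$ and $(\bn\cdot\bp)^2=\bp^2-L^2/r^2$, we obtain a transformation $\Phi_1$ with
\begin{equation}
\cH\circ\Phi_1=\Lambda+\ep^2\left[\frac{15-\eta}{8\Lambda}+Z_0\right]+\ep^4Z_1+O(e^{-c/\ep^2}). \label{eq:kep}
\end{equation}
Here $Z_1$ is bounded, symmetric and commutes with $\Lambda$, and
\begin{equation}
Z_0=-\frac3L+\frac{\bL\cdot(\sigma_1\bs_1+\sigma_2\bs_2)}{L^3}+\frac{\bs_0^2-3(\hL\cdot\bs_0)^2+\sum_i(\kappa_i-1)\nu_{\bar\imath}^2[\bs_i^2-3(\hL\cdot\bs_i)^2]}{4L^3}. \label{eq:Z0}
\end{equation}
The spin part of $Z_0$ is the known orbit-averaged Hamiltonian~\cite{Correia,Colin}. It depends on the orbit only through $\bL$, so $Z_0$ commutes with $L$.

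Now define $G=-J^2(Z_0+3/J+\ep^2Z_1)$, so that
\begin{equation}
\cH\circ\Phi_1=\Lambda+\ep^2\left[\frac{15-\eta}{8\Lambda}-\frac3J-\frac G{J^2}\right]+O(e^{-c/\ep^2}). \label{eq:HG}
\end{equation}
Substituting $L=J-A_1-A_2$ in Eq.~(\ref{eq:Z0}) gives
\begin{equation}
G=\omega_1A_1+\omega_2A_2+G_2-\ep^2J^2Z_1,\qquad \omega_i=3-\sigma_i, \label{eq:G}
\end{equation}
where $G_2=O(|s|^2)$ commutes with $L$. All later transformations preserve $\Lambda$ and $\bJ$, so it suffices to normalize $G$. The frequencies $\omega_i$ are \emph{constants}, and they satisfy
\begin{equation}
\omega_2\ge\tfrac32,\qquad \omega_1-\omega_2=\tfrac32\delta,\qquad 2\omega_2-\omega_1=\tfrac12\nu_2(9-\nu_1). \label{eq:om}
\end{equation}
In particular $1\le\omega_1/\omega_2<2$.

\subsection{Integrability to all orders}

\begin{theorem}\label{th:int}
There is a canonical transformation $\Phi$, within $C\ep^{1/2}$ of the identity in the scaled coordinates, such that on $D'_\rho$
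\begin{equation}
\cH\circ\Phi=\cH_*+R,\qquad |R|\le\exp(-c\,\ep^{-1/2}),
\end{equation}
and $\cH_*$ is Liouville integrable. It commutes with $\Lambda$, $\bJ$ and $I=k_1A_1+k_2A_2$, for some integers $k_1$ and $k_2\ge1$.
\end{theorem}

\proofof By Dirichlet's approximation theorem there are integers with $1\le k_2\le\ep^{-1/2}$ and $|k_2\omega_1/\omega_2-k_1|\le\ep^{1/2}$. On $D'_\rho$ we have $A_i=O(\ep)$ and $G_2=O(\ep^2)$. Hence Eq.~(\ref{eq:G}) gives
\begin{equation}
\frac{k_2}{\omega_2}G=I+f,\qquad |f|\le C(\ep^{1/2}\ep+k_2\ep^2)\le C\ep^{3/2}.
\end{equation}
Lemma~\ref{lem:av} applies with $\theta=C\ep^{1/2}$. It gives a transformation $\Phi_2$ that preserves $\Lambda$ and $\bJ$, such that $G\circ\Phi_2$ is within $\exp(-c\ep^{-1/2})$ of a function commuting with $\Lambda$, $\bJ$ and $I$. Inserting this function for $G$ in Eq.~(\ref{eq:HG}) defines $\cH_*$, with $\Phi=\Phi_1\circ\Phi_2$.

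It remains to exhibit five independent integrals. Let
\begin{equation}
U=\{\cH_*,A_1\}. \label{eq:U}
\end{equation}
If $U$ vanishes identically, then $\Lambda,J,J_z,A_1,A_2$ are integrals. Otherwise $U\ne0$ on an open dense set, by analyticity. There the flow of $A_1$ changes $\cH_*$ while preserving $\Lambda,J,J_z,I$, so these five commuting functions are independent on an open dense set.\done

Along the exact motion, the integrals of $\cH_*$ therefore change by exponentially small amounts over exponentially long times.

\subsection{Resonances}

The integers in Theorem~\ref{th:int} may depend on $\ep$. If $\omega_1/\omega_2$ is a fixed rational number, we can take $k_1/k_2$ equal to it. The same proof then has $\theta=C\ep$ and an error $e^{-c/\ep}$, with constants depending on $k_2$. We now determine which resonances can matter at a given PN order.

Decompose a symmetric function $u$ into harmonics $u_l$ under the flows of $A_1$ and $A_2$, so that $\{u_l,A_i\}=\ii\,l_iu_l$, and write $|l|=|l_1|+|l_2|$. Two selection rules hold.

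(a) \emph{Only even $l_1+l_2$ occur.} Indeed, parity is the time-$\pi$ flow of $L=J-A_1-A_2$, so it multiplies $u_l$ by $(-1)^{l_1+l_2}$. Note also that $u_l$ commutes with $L$ when $l_1+l_2=0$.

(b) \emph{If $u_l=0$ for all $|l|<N$, then $u$ vanishes to order $N$ at $s=0$.} The flow of $A_i$ moves $(\bx,\bp)$ by $O(|s|)$. Up to $O(|s|^2)$, it rotates $\bs_i$ about $\hL$ and fixes the other spin. So it acts by this rigid rotation on the lowest Taylor term of $u$ in $s$. A polynomial of degree $d$ has only harmonics $|l|\le d$ under these rotations. A lowest term of degree $d<N$ must therefore vanish.

\begin{proposition}\label{pr:nf}
Suppose that $|l\cdot\omega|\ge c$ for all $l$ with $|l|<N$ and $l_1+l_2$ even and nonzero. Then there is a canonical transformation $\Phi_3$, preserving $\Lambda$ and $\bJ$ and within $C\ep^2$ of the identity, such that on $D'_\rho$
\begin{equation}
G\circ\Phi_3=\omega\cdot A+Z+O(\ep^{N+2}), \label{eq:nfL}
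\end{equation}
where $Z=O(\ep^2)$ commutes with $\Lambda$, $L$ and $\bJ$. The constants depend on $N$. The hypothesis holds with $N=8$ for all $q_0\le q\le1$.
\end{proposition}

\proofof Let $\cO_n$ be the class of symmetric holomorphic functions on $D_\rho$ that commute with $\Lambda$ and are bounded by $C(|s|+\ep)^n$. Cauchy's estimate in $s$, on balls of radius $c(|s|+\ep)$, gives $\{\cO_n,\cO_{n'}\}\subset\cO_{n+n'-1}$. Taking a harmonic preserves $\cO_n$.

Suppose that
\begin{equation}
G=\omega\cdot A+Z+P+R,\qquad Z\in\cO_2,\quad \{Z,L\}=0,\quad P\in\ep^2\cO_n,\quad R\in\ep^2\cO_N .
\end{equation}
By Eq.~(\ref{eq:G}) this holds with $n=0$. Split $P$ into three parts.
\begin{itemize}
\item The harmonics with $|l|<N$ and $l_1+l_2=0$ commute with $L$. We add them to $Z$.
\item The part with $|l|\ge N$ is $O(\ep^2)$ and vanishes to order $N$ at $s=0$, by (b). By the Schwarz lemma it lies in $\ep^2\cO_N$. We add it to $R$.
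\item The rest is a finite sum $P'=\sum P_l$. By (a) and the hypothesis, $W=\sum P_l/(\ii\,l\cdot\omega)$ lies in $\ep^2\cO_n$, and $\{W,\omega\cdot A\}=P'$.
\end{itemize}
Let $\phi_W^u$ be the flow of $W$. Composing $G$ with $\phi_W^1$ cancels $P'$ and creates the new term
\begin{equation}
\int_0^1\{Z+P+R-(1-u)P',W\}\circ\phi_W^u\,du,
\end{equation}
where $Z,P,R$ are the functions before the splitting. The first entry of the bracket is in $\cO_2$, so this term is in $\ep^2\cO_{n+1}$. After $N$ steps we restrict to $D'_\rho$ and obtain Eq.~(\ref{eq:nfL}).

For $N=8$, harmonics with $l_1l_2\ge0$ have $|l\cdot\omega|\ge3$. The others have $\{|l_1|,|l_2|\}=\{1,3\}$, $\{1,5\}$ or $\{2,4\}$. By Eq.~(\ref{eq:om}) their divisors are at least $\omega_2$, except for $|2\omega_1-4\omega_2|=\nu_2(9-\nu_1)\ge8\nu_2$. This is bounded below because $q\ge q_0$.\done

With $N=8$ the error in $\cH$ is $O(\ep^{12})$. Thus a deformation of $L$ remains an integral through 5.5PN order, uniformly in the masses. The first possible obstruction is the harmonic $l=(3,-5)$ at 6PN order. It is resonant when $2\nu_2^2+22\nu_2=3$, that is, at $m_1/m_2\simeq6.4$. Even there the system is integrable to all orders, with $I=5A_1+3A_2$.

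We finally remove the harmonics with $l_1+l_2=0$. For this we need a second lemma.

\begin{lemma}\label{lem:act}
Let $u$ be holomorphic on $D'_\rho$, with $|u|\le\alpha$, and let it commute with $\Lambda$, $L$, $K$ and $\bJ$. At fixed spin magnitudes, $u$ is a function of $(\Lambda,J,A_1/\ep,A_2/\ep)$ whose derivatives up to second order are bounded by $C\alpha$ on the real range of these variables.
\end{lemma}

\begin{proposition}\label{pr:act}
Under the hypothesis of Proposition~\ref{pr:nf} there is a canonical transformation $\Psi$, close to the identity in the scaled coordinates, such that
\begin{equation}
\cH\circ\Psi=\Lambda+\ep^2F(\Lambda,J,A_1,A_2)+R,\qquad |R|\le\beta\equiv C\ep^4\left(\ep^N+e^{-c\delta/\ep}\right). \label{eq:act}
\end{equation}
The bound on $R$ holds on $D'_\rho$, and the second derivatives of $F$ are bounded by $C$.
\end{proposition}

\proofof Write $\omega\cdot A=\omega_2(J-L)+\tfrac32\delta A_1$. If $\delta\ge C\ep$, apply Lemma~\ref{lem:av} on $D'_\rho$ with $I=A_1$ and $f=2Z/(3\delta)$, so that $\theta=C\ep/\delta$. The transformation preserves $\Lambda$, $L$ and $\bJ$. It replaces $Z$ by $Z'+O(\ep^2e^{-c\delta/\ep})$, where $Z'=O(\ep^2)$ also commutes with $A_1$. If $\delta<C\ep$, the same statement holds with the identity map and $Z'=0$. By Lemma~\ref{lem:act}, $Z'$ is a function of $(\Lambda,J,A_1,A_2)$ with bounded second derivatives. Now use Eq.~(\ref{eq:HG}).\done

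If $\omega_1/\omega_2$ is irrational, then $\delta>0$ and every $N$ is allowed. So for all but countably many mass ratios, the five actions $\Lambda,J,J_z,A_1,A_2$ have deformations that are conserved to any prescribed PN order.

\section{Bounding chaos in the post-Newtonian equations}
\label{sec:chaos}

\subsection{Lyapunov exponents}

Let $\varphi^\tau$ be the flow of $h$. We consider deviation vectors $v$ that preserve the spin magnitudes, and we measure them in the scaled coordinates. The largest Lyapunov exponent is
\begin{equation}
\lambda=\frac{\ep^3}{M}\hat\lambda,\qquad \hat\lambda=\limsup_{\tau\to\infty}\frac1\tau\log\|D\varphi^\tau\| .
\end{equation}
Eccentricity shortens the inspiral, so~\cite{Peters}
\begin{equation}
t_{\rm insp}\le\frac{5}{256\,\eta}\frac{a^4}{M^3},\qquad\text{and hence}\qquad \lambda t_{\rm insp}\le C\ep^{-5}\hat\lambda . \label{eq:insp}
\end{equation}
Passing from the flow of $\cH$ to that of $h$ rescales the time by $\cH^{-3}\le1$ and adds a term $O(\tau|v(0)|)$ to the deviation. We may therefore estimate the flow of $\cH$, in any of the coordinates of Sec.~\ref{sec:nf}.

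We use the following comparison twice; it expresses the square-root dependence of exponents on a perturbation~\cite{Benettin}. If $y,u\ge0$ satisfy $\dot y\le b_1u+b_2y$ and $\dot u\le b_3y+b_2u$, with constants $b_j\ge0$, then comparison with the linear system gives
\begin{equation}
y(\tau)\le e^{(b_2+\sqrt{b_1b_3})\tau}\,[y(0)+b_1\tau\,u(0)]. \label{eq:comp}
\end{equation}
The same holds for $u$ with $b_1$ and $b_3$ exchanged.

\subsection{A bound for every orbit}

\begin{theorem}\label{th:lyap}
Every orbit in $\cU$ satisfies, for all $\tau\ge0$,
\begin{equation}
\|D\varphi^\tau\|\le C(1+\tau)e^{\lambda_*\tau},\qquad \lambda_*=C\ep^3\left(\ep^4+e^{-c\delta/\ep}\right).
\end{equation}
In particular,
\begin{equation}
\lambda t_{\rm insp}\le C\left(\ep^2+\ep^{-2}e^{-c\delta/\ep}\right). \label{eq:main}
\end{equation}
\end{theorem}

\proofof Use Eq.~(\ref{eq:act}) with $N=8$. The orbit stays in $\Psi^{-1}(\cU)$ for all time, so the normal form never ceases to apply. Denote $(\Lambda,J,A_1,A_2)$ by $I_j$ and their Hamiltonian vector fields by $X_j$. The vector field of $\cH\circ\Psi$ is
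\begin{equation}
\sum_j\Omega_jX_j+X_R,\qquad \Omega_j=\frac{\partial(\Lambda+\ep^2F)}{\partial I_j}.
\end{equation}
Average the scaled Euclidean metric over $\mathbb T$. The result is uniformly equivalent to it, and the $X_j$ are bounded Killing fields of the new metric. Put $y=|v|$ and $u=|dI(v)|$.

The Lie derivative of the metric along $\Omega_jX_j$, evaluated on $(v,v)$, is $2\,d\Omega_j(v)\,X_j\cdot v$. Moreover $|d\Omega_j(v)|\le C\ep^2u$, and $X_R$ and its derivative are $O(\beta/\ep)$. Finally, the time derivative of $dI_j(v)$ is $d\{I_j,R\}(v)$, where $\{I_j,R\}=-X_jR=O(\beta)$. Hence
\begin{equation}
\dot y\le C\ep^2u+C\beta\ep^{-1}y,\qquad \dot u\le C\beta y .
\end{equation}
Since $\beta\le C\ep^4$, Eq.~(\ref{eq:comp}) gives a growth rate of at most $C\ep\sqrt\beta\le\lambda_*$. Equation~(\ref{eq:main}) follows from Eq.~(\ref{eq:insp}).\done

When $\delta\ge C\ep\log(1/\ep)$, we obtain $\lambda t_{\rm insp}\le CM/a$. Throughout an inspiral time, deviations then obey the linear bound $C(1+\tau)$, as in an integrable system. This covers every fixed unequal mass ratio at large separation, including the resonant ones. If $\omega_1/\omega_2$ is irrational, the same proof with larger $N$ shows that $\lambda t_{\rm insp}$ decays faster than any power of $M/a$.

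\subsection{Nearly equal masses}

The second term in Eq.~(\ref{eq:main}) is necessary. In the orbit-averaged equations, the configuration with $\bs_1$ along $\bL$ and $\bs_2$ against it is unstable in a range of separations that extends to infinity as $q\to1$~\cite{Gerosa,Colin}. We check that this instability survives in the full Hamiltonian.

\begin{proposition}\label{pr:ud}
For maximally spinning black holes with $\delta=\ep$, there is a nearly circular orbit with $a=M/\ep^2$ and
\begin{equation}
\lambda t_{\rm insp}\ge\frac{15}{256}\,\ep^{-2}(1-C\ep).
\end{equation}
\end{proposition}

\proofof We use Eq.~(\ref{eq:kep}). Reflection in the $x$-$y$ plane is a symmetry, so its fixed set is invariant. This set consists of planar orbits with $\bs_i=z_i\hat{\mathbf z}$. Take $z_1=\ep/q$ and $z_2=-\ep q$, with $\bL$ along $\hat{\mathbf z}$, and start with $\Lambda=L$ and $\cH=1$. Then $L=J-z_1-z_2=1+O(\ep^2)$ is constant.

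Consider deviations normal to the fixed set that leave $\bJ$ unchanged. The linearized flow preserves this class. Let $w_i$ be the variation of $s_i^x+\ii s_i^y$. The variation of $L^x+\ii L^y$ is $-w_1-w_2$, and it determines the variations of $x^z$ and $p^z$ through a linear map of determinant $L$. The whole deviation is therefore $O(|w|)$.

The spins obey $\dot\bs_i=[\ep^2\boldsymbol\Omega_i+O(\ep^4)]\times\bs_i$, where
\begin{equation}
\boldsymbol\Omega_i=\frac{\partial Z_0}{\partial\bs_i}=\frac1{L^3}\left\{\sigma_i\bL+\frac{\nu_{\bar\imath}}2\left[\bs_0-3(\hL\cdot\bs_0)\hL\right]\right\}.
\end{equation}
We have $\nu_i=\frac12+O(\ep)$, $\sigma_i=\frac78+O(\ep)$ and $\sigma_2-\sigma_1=\frac32\delta$. The transverse variation of $\boldsymbol\Omega_i$ is thus $-\frac34(w_1+w_2)+O(\ep|w|)$. Also $\Omega_2^z-\Omega_1^z=\frac32\delta+O(\ep^2)$. Let $\bar\Omega$ be the mean of $\ep^2\Omega_1^z$ and $\ep^2\Omega_2^z$. Then
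\begin{equation}
\dot w=\ii\bar\Omega w+\frac{3\ii\ep^2}{4}\begin{pmatrix}z_1-\delta&z_1\\ z_2&z_2+\delta\end{pmatrix}w+O(\ep^4|w|)
=\ii\bar\Omega w+\frac34\ep^3\Sigma w+O(\ep^4|w|),\qquad \Sigma=\begin{pmatrix}0&\ii\\-\ii&0\end{pmatrix}.
\end{equation}
The matrix $\Sigma$ is Hermitian and $\Sigma^2=1$. Hence
\begin{equation}
\frac{d}{d\tau}(w^\dagger\Sigma w)\ge\frac32\ep^3(1-C\ep)|w|^2\ge\frac32\ep^3(1-C\ep)\,w^\dagger\Sigma w .
\end{equation}
Starting with $w^\dagger\Sigma w>0$ gives $\hat\lambda\ge\frac34\ep^3(1-C\ep)$. For this orbit $t_{\rm insp}=\frac5{64}M\ep^{-8}[1+O(\ep)]$, and the claim follows.\done

So Eq.~(\ref{eq:main}) has the correct order of magnitude at $\delta=\ep$, and the criterion $\lambda t_{\rm insp}>1$ can be met at arbitrarily large separations. The orbit above is unstable, but we do not claim that its motion is irregular. We show next that orbits meeting the criterion are exponentially rare.

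\subsection{The prevalence of chaos}

Assume now that $\chi_1,\chi_2\ge\chi_0>0$, and let the constants depend on $\chi_0$. Let $\cM$ be the part of $\cK$ with the given spin magnitudes. In the variables $(\bx,\bp,\bs_i/|\bs_i|)$ it is a fixed compact connected set, and its Liouville measure is the standard volume, with isotropic spin directions. Let $\mathbb P$ be this measure restricted to $\cU$ and normalized. The volume of $\cU$ is at least $c$.

\begin{theorem}\label{th:frac}
For all $q_0\le q\le1$,
\begin{equation}
\int_{\cU}\hat\lambda\,d\mathbb P\le\exp(-c\,\ep^{-1/4}),\qquad \mathbb P\{\lambda t_{\rm insp}>1\}\le\exp(-c\,\ep^{-1/4}).
\end{equation}
\end{theorem}

The proof uses a standard Remez-type inequality (compare Ref.~\cite{NSV}).

\begin{lemma}\label{lem:rem}
Let $f$ be holomorphic on a fixed complex neighborhood of $\cM$, with $|f|\le1$, and let $\max_{\cM}|f|\ge\vartheta$, where $\vartheta\le1/2$. Then the set $\{|f|<\zeta\}\subset\cM$ has volume at most $C\zeta^{\,c/\log(1/\vartheta)}$.
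\end{lemma}

\noindent\emph{Proof of Theorem~\ref{th:frac}.} We work in the coordinates of Theorem~\ref{th:int}, on the invariant set $\Phi^{-1}(\cU)$. The map $\Phi$ preserves volume. Let $X$ be the vector field of $\cH_*+R$ and $\psi^\tau$ its flow. The derivative of $X$ is bounded.

\emph{Step 1: five approximate integrals.} Put $\vartheta=\exp(-\ep^{-1/4})$ and let $U$ be as in Eq.~(\ref{eq:U}). We choose five commuting functions $F_j$ with bounded derivatives, such that each $\{F_j,\cH_*+R\}$ and its gradient are at most $\beta$.
\begin{itemize}
\item If $\max_{\cM}|U|\le\vartheta$, take $F=(\Lambda,J,J_z,A_1/\ep,A_2/\ep)$. The second derivatives of $U$ are bounded, so interpolation gives $|\nabla U|\le C\sqrt\vartheta$ on $\Phi^{-1}(\cU)$. Since $\{\cH_*,A_2\}=-(k_1/k_2)U$ and $|k_1/k_2|\le3$, we can take $\beta=\vartheta^{1/3}$.
\item Otherwise take $F=(\Lambda,J,J_z,I/(\ep k_2),\cH_*)$ and $\beta=\exp(-c\ep^{-1/2})$.
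\end{itemize}
Let $\Gamma=|dF_1\wedge\dots\wedge dF_5|$. The Lie derivative of this five-form along $X$ is $O(\beta)$, so
\begin{equation}
|\dot\Gamma|\le C\Gamma+C\beta . \label{eq:Gam}
\end{equation}

\emph{Step 2: growth where the integrals are independent.} Let $\zeta\le\ep$, and consider an orbit segment on which $\Gamma\ge\zeta$. The Hamiltonian vector fields $Y_j$ of the $F_j$ span the kernel of $dF$. Let $\alpha_j$ be the one-forms with $\alpha_j(Y_k)=\delta_{jk}$ that vanish on the orthogonal complement of this kernel. By Cramer's rule, they and their first derivatives are bounded by a fixed power of $1/\zeta$. Put $y=|\alpha(v)|$ and $u=|dF(v)|$. Then $|v|$ and $y+u$ agree up to such a power.

The time derivative of $dF_j(v)$ is at most $\beta|v|$. That of $\alpha_j(v)$ is $(\mathcal L_X\alpha_j)(v)$. On the kernel of $dF$ this form is small, because
\begin{equation}
(\mathcal L_X\alpha_j)(Y_k)=-\alpha_j([X,Y_k])
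\end{equation}
and $[X,Y_k]$ is, up to sign, the Hamiltonian vector field of $\{F_k,\cH_*+R\}$. Thus, for a fixed exponent $C_0\ge1$,
\begin{equation}
\dot y\le\zeta^{-C_0}(u+\beta y),\qquad \dot u\le\zeta^{-C_0}\beta(y+u).
\end{equation}
Choose $\zeta=\beta^{1/(4C_0)}$. The rate in Eq.~(\ref{eq:comp}) is then at most $2\beta^{1/4}$. For a segment of length $T\le\beta^{-1/4}$ we conclude that
\begin{equation}
\log\|D\psi^T\|\le C\log(1/\beta). \label{eq:good}
\end{equation}

\emph{Step 3: the remaining set is small.} Let $\Delta$ be the value of $\Gamma$ for the first choice of $F$. The function $\Delta^2$ is analytic. As $\ep\to0$ it approaches the corresponding function for $\Lambda$, $L$, $L_z$ and $\hL\cdot\bs_i/\ep$, which are independent. Hence $\max_{\cM}\Delta\ge c$, and Lemma~\ref{lem:rem} bounds the volume of $\{\Delta<\zeta'\}$ by $C\zeta'^{\,c}$.

In the first case $\Gamma=\Delta$. In the second, contract $dF_1\wedge\dots\wedge dF_5$ with the bounded vector field of $A_1$. This gives
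\begin{equation}
\Gamma\ge c|U|\,|dF_1\wedge\dots\wedge dF_4|\ge c|U|\Delta .
\end{equation}
So $\Gamma<C\zeta$ implies that $\Delta$ or $|U|$ is below $C\sqrt\zeta$. Apply Lemma~\ref{lem:rem} to $U$, noting that $\log(1/\zeta)/\log(1/\vartheta)\ge c\ep^{-1/4}$. In both cases,
\begin{equation}
\mathrm{vol}\{\Gamma<C\zeta\}\le\gamma\equiv\exp(-c\,\ep^{-1/4}).
\end{equation}

\emph{Step 4: averaging.} Let $T$ be the integer part of $\gamma^{-1/2}$, decreasing $c$ if necessary so that $T\le\beta^{-1/4}$. By Eq.~(\ref{eq:Gam}), an orbit that meets $\{\Gamma<\zeta\}$ during $[0,T]$ lies in $\{\Gamma<C\zeta\}$ at one of the times $0,1,\dots,T$. The flow preserves volume, so these orbits have measure at most $CT\gamma$. On them $\log\|D\psi^T\|\le CT$, and on all others Eq.~(\ref{eq:good}) holds. By the subadditive ergodic theorem~\cite{Kingman}, the mean exponent is at most the mean of $T^{-1}\log\|D\psi^T\|$. Therefore
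\begin{equation}
\int_{\cU}\hat\lambda\,d\mathbb P\le\frac{C\log(1/\beta)}{T}+CT\gamma\le\exp(-c\,\ep^{-1/4}).
\end{equation}
The second claim follows from Markov's inequality and Eq.~(\ref{eq:insp}).\done

The bound on the chaotic fraction remains valid within any subset of $\cU$ whose volume is at least a fixed power of $\ep$. An example is the set of initial data within $\ep^n$ of quasicircular data, for any fixed $n$.

\section{Conclusions}

The conservative dynamics of a spinning binary with comparable masses is integrable to every PN order, whatever the multipole moments of the bodies. Any breakdown of integrability is exponentially small in a power of $a/M$. This does not conflict with the obstructions known for extended test bodies in Kerr spacetime~\cite{Ramond}. Those concern an expansion in the spin at fixed field strength and vanishing mass ratio, whereas we expand in $M/a$ with $q\ge q_0$.

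We have also proved an asymptotic form of the conclusion of Ref.~\cite{HB}. For unequal masses and wide enough separations, no orbit has a Lyapunov time shorter than its inspiral time. The exceptions are confined to mass differences $\delta\le C(M/a)^{1/2}\log(a/M)$. They do occur at $\delta=(M/a)^{1/2}$, and they occupy an exponentially small part of phase space.

We have not evaluated the constants, so the theorems do not certify any particular separation, and they do not replace numerical surveys near merger. They also do not cover $q\to0$, $e\to1$ or the effect of radiation reaction on the motion. Finally, we have not shown that the exponentially small remainder is nonzero. Whether chaotic layers exist at arbitrarily large separations remains open.

\appendix*
\section{Proofs of the lemmas}

\subsection{The complex domains}

The compact group $\mathbb T$ acts analytically near $\cK$. Its elements therefore extend to a common complex neighborhood, with uniformly bounded derivatives. They preserve the set $s=0$, so the bounds also hold in the scaled coordinates, uniformly in $\ep$. For the same reason, a near-identity canonical transformation of $D_\rho$ is equally close to the identity in the scaled coordinates.

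Let $D_\rho$ be the union of the images under $\mathbb T$ of the complex $\rho$-neighborhood of $\cK$, and define $D'_\rho$ likewise. For small $\rho$, the set $D_\rho$ is invariant and lies within $C\rho$ of $\cK$. It contains the ball of radius $cd$ around each point of $D_{\rho-d}$. The same is true of $D'_\rho$.

\subsection{Proof of Lemma~\ref{lem:av}}

We follow the usual iteration~\cite{Neishtadt,Poschel}. Let $\|u\|_\rho$ be the supremum of $|u|+|\nabla u|$ on the domain of width $\rho$. Suppose that the Hamiltonian is $I+Z+u$ with $\{Z,I\}=0$. Put
\begin{equation}
W=\frac1{2\pi}\int_0^{2\pi}t\,(u-\langle u\rangle)\circ\phi_I^t\,dt .
\end{equation}
Integration by parts gives $\{W,I\}=u-\langle u\rangle$. Both $\|W\|_\rho$ and $\|\langle u\rangle\|_\rho$ are at most $C\|u\|_\rho$. This constant is independent of $I$, because $\phi_I^t\in\mathbb T$.

If $Cb\|u\|_\rho\le d$, the flow of $W$ for times up to 1 maps the domain of width $\rho-d/2$ into that of width $\rho$. Taylor's formula gives
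\begin{equation}
(I+Z+u)\circ\phi_W^1=I+Z+\langle u\rangle+u',\qquad u'=\int_0^1\{Z+(1-t)\langle u\rangle+tu,W\}\circ\phi_W^t\,dt .
\end{equation}
Bounding the bracket, and then using Cauchy's estimate for the gradient, we find
\begin{equation}
\|u'\|_{\rho-d}\le\frac{Cb}{d}\left(\|Z\|_\rho+\|u\|_\rho\right)\|u\|_\rho .
\end{equation}

Start with $Z=0$ and $u=f$, for which $\|f\|_{7\rho/8}\le C\alpha$. One step with $d=\rho/8$ gives $\|u'\|\le C\theta\alpha$. In all later steps take $d=C_1\theta$, with $C_1$ large. As long as $\|Z\|\le C\alpha$, each step halves $\|u\|$. Summing the geometric series shows that this condition persists, that $\|Z-\langle f\rangle\|\le C\theta\alpha$, and that the total displacement is at most $C\theta$. We can make at least $c/\theta$ steps before the width falls to $\rho/2$, which gives the bound on $R$. The symmetries listed in the lemma commute with $\phi_I^t$, so every step preserves them.\done

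\subsection{Proof of Lemma~\ref{lem:act}}

Two real points with the same $\Lambda,L,K,J,|\bs_1|,|\bs_2|$ give the same value of $u$. To see this, first match their vectors $\bK$ and $\bs_2$ by a rotation. The flow of $K$ then matches $\bL$ and $\bs_1$, the flow of $L$ matches the ellipses, and the flow of $\Lambda$ matches the positions.

Consider the analytic family of points
\begin{equation}
\bx=\Lambda^2(1-e)\hat{\mathbf x},\quad \bp=\frac{\Lambda\sqrt{1-e^2}}{\Lambda^2(1-e)}\hat{\mathbf y},\quad \bs_1=\ep(z_1\hat{\mathbf z}+y_1\hat{\mathbf x}),\quad \bs_2=\ep(z_2\bK/K+y_2\hat{\mathbf y}),
\end{equation}
where $e$ may have either sign. It realizes all possible values of the six invariants, and these values are even in each of $e$, $y_1$ and $y_2$. The restriction of $u$ to the family is therefore even in these variables. It is thus a holomorphic function of $(\Lambda,e^2,z_1,y_1^2,z_2,y_2^2)$, bounded by $\alpha$ on a fixed complex neighborhood of their range. With $L=J-A_1-A_2$ and $K=J-A_2$, these variables are
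\begin{equation}
e^2=1-\frac{L^2}{\Lambda^2},\quad \ep z_1=A_1+\frac{A_1^2-\bs_1^2}{2L},\quad \ep z_2=A_2+\frac{A_2^2-\bs_2^2}{2K},\quad y_i^2=\frac{\bs_i^2}{\ep^2}-z_i^2 .
\end{equation}
They are analytic in $(\Lambda,J,A_i/\ep)$, uniformly in $\ep$. Cauchy's estimate completes the proof.\done

\subsection{Proof of Lemma~\ref{lem:rem}}

Cover $\cM$ by finitely many small real coordinate balls. Apply the two-constants theorem on the complexified lines through the center of a ball. It shows that if $|f|\le\zeta$ on that ball, then $|f|\le\zeta^c$ on the adjacent balls. Since $\cM$ is connected, every ball contains a point where $|f|\ge\vartheta^C$.

Now use Cartan's estimate (Ref.~\cite{BLevin}, Lecture~11). It states that if $f$ is holomorphic with $|f|\le1$ on the disk of radius $2e\varrho$, and $|f(0)|\ge\vartheta'$, then for $0<\varsigma<1$ we have $|f|\ge\vartheta'^{\,C\log(e/\varsigma)}$ on the disk of radius $\varrho$, outside disks whose radii sum to at most $\varsigma\varrho$. Apply this on each line through the chosen point and integrate over directions. The set where $|f|<\vartheta^{C\log(e/\varsigma)}$ then has volume at most $C\varsigma$. Solving for $\varsigma$ in terms of $\zeta$ gives the lemma.\done

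\end{document}
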